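\documentclass[preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Quasinormal lifetimes across the black hole--wormhole transition of static loop quantum black bounces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar perturbations of the static loop quantum black bounce (LQBB) analytically. For every regular black hole (RBH) in the family and every multipole index $l$, we prove that the effective potential is a single barrier. At fixed $l$, the quality factors of all RBH modes stay bounded up to the wormhole transition. On the wormhole side, for $l\geq1$, we prove an asymptotic formula for the frequencies and damping rates of the low-lying trapped modes. Their quality factors diverge as $f_0^{-(l+\Delta)}$, where $f_0$ is the minimum of the metric function and the explicit exponent $\Delta$ varies continuously along the transition. Both statements cover the whole transition line except one corner point. We also give a non-asymptotic enclosure of a quasinormal frequency (QNF) in terms of two real eigenvalues. For $M=\alpha=l=1$ and $r_b=1.9$, it proves the existence of an even mode with $0.140<\re\omega<0.146$ and $0<-\im\omega<6\times10^{-4}$. This mode has less than half the frequency, and more than eleven times the lifetime, of the mode previously reported as fundamental.
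\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gravitational wave detections and horizon-scale images have made the nature of compact objects an observational question \cite{LIGO,EHT}. They also give a reason to work out how nonsingular alternatives to classical black holes respond to perturbations.

One such alternative starts from the effective metric of loop quantum gravity obtained in Refs.~\cite{Kelly,Lewandowski}. Applying the Simpson-Visser substitution \cite{SV} to it, Muniz \emph{et al.} \cite{Muniz} constructed the loop quantum black bounce (LQBB). Depending on a quantum parameter $\alpha$ and a bounce parameter $r_b$, this spacetime is a regular black hole (RBH) or a traversable wormhole. Horizonless objects of this kind can trap waves and release them as echoes \cite{Cardoso,Bueno,Churilova}.

The scalar quasinormal modes (QNMs) of the LQBB were computed by Gong \emph{et al.} \cite{Gong} for $l=1$ and a sample of parameters. They found a single barrier and no echoes for the sampled RBHs, found echoes for some wormholes, and tabulated fundamental quasinormal frequencies (QNFs). Ahmed, Al-Badawi and Sakall{\i} \cite{Ahmed} computed RBH spectra of the same metric for several spins and also observed echoes, but left the long-lived wormhole modes open. For a different horizonless geometry, Abedi \cite{Abedi} showed that an AdS$_2$ throat produces a power-law echo delay. He also gave the real normal-mode frequencies of that throat and checked them numerically. Scalar scattering through an AdS$_2$ wormhole was studied by matched expansions in Ref.~\cite{Freivogel}, and formal matching has been used to find small damping rates for other horizonless objects \cite{Eperon,Maggio}.

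In this paper we turn the contrast observed in Ref.~\cite{Gong} into quantitative theorems. Every RBH has a single barrier for every $l$ (Theorem~\ref{th:barrier}), and its modes have bounded quality factor even as the transition is approached (Theorem~\ref{th:rbh}). Across the transition there are QNMs whose quality factor diverges, and we determine their damping rates, including the prefactor (Theorem~\ref{th:wh}). The leading real parts have the known AdS$_2$ form \cite{Abedi}. To our knowledge, the existence proof, the mode count and the damping law are new. We then enclose a QNF at finite distance from the transition (Theorem~\ref{th:disc}), and use this to correct the identification of the fundamental mode in one of the echo configurations of Ref.~\cite{Gong}. No numerical integration is used. Apart from values quoted from Ref.~\cite{Gong}, all decimals are evaluations of elementary expressions.

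Section~\ref{sec:model} fixes the notation. Section~\ref{sec:pot} treats the effective potential and Sec.~\ref{sec:echo} the echo cavity. The results on QNFs are in Sec.~\ref{sec:qnf} and are discussed in Sec.~\ref{sec:concl}. The appendices contain the longer proofs.

\section{The LQBB geometry and the scalar wave equation}\label{sec:model}
In units with $M=1$, the metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\rho^2d\Omega^2,\qquad \rho=\sqrt{r^2+r_b^2},\qquad f=g(\rho)=1-\frac2\rho+\frac{\alpha^2}{\rho^4}.
\end{equation}
For $0\le\alpha\leq\alpha_e=\sqrt{27/16}$, the quartic $\rho^4g$ has real roots $\rho_-\leq\rho_+$, with $3/2\leq\rho_+\leq2$. The spacetime is an RBH if $\alpha\leq\alpha_e$ and $r_b<\rho_+$. It is a traversable wormhole if $f>0$ for all real $r$. In the plane of parameters $P=(\alpha,r_b)$, the transition line has two branches:
\begin{itemize}
\item \textbf{Branch I:} $r_b=\rho_+(\alpha)$ with $0\leq\alpha<\alpha_e$;
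\item \textbf{Branch II:} $\alpha=\alpha_e$ with $0<r_b<3/2$.
\end{itemize}
They meet at the \emph{corner} $(\alpha_e,3/2)$.

For a massless field $e^{-i\omega t}\psi(r)Y_l^m$, the Klein-Gordon equation becomes
\begin{equation}\label{SL}
(p\psi')'=(L-\omega^2w)\psi,\qquad p=\rho^2f,\quad w=\rho^2/f,\quad L=l(l+1).
\end{equation}
In terms of $\Phi=\rho\psi$ and the tortoise coordinate $x=\int dr/f$, it reads $-\Phi_{xx}+V\Phi=\omega^2\Phi$, where
\begin{equation}\label{V}
V=\frac{g}{\rho^2}(L+h),\qquad h=\rho\,g_\rho\Big(1-\frac{r_b^2}{\rho^2}\Big)+\frac{r_b^2}{\rho^2}\,g .
\end{equation}

We consider oscillating modes and take $\re\omega>0$ throughout. For $\im\omega>0$, the outgoing solution $\psi_{\rm out}$ is defined by $\Phi\sim e^{i\omega x}$ as $x\to+\infty$. For other $\omega$ it is defined by analytic continuation. The solution with $\Phi\sim e^{-i\omega x}$ as $x\to-\infty$ is defined in the same way, and $\omega$ is a QNF when the two are proportional. For a wormhole this means $\psi_{\rm out}'(0)=0$ (even parity) or $\psi_{\rm out}(0)=0$ (odd parity). The quality factor is $Q=\re\omega/(2|\im\omega|)$.

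We shall often use Green's identity and the flux at real frequency:
\begin{equation}\label{green}
\im\big[p\psi'\bar\psi\big]_{r_1}^{r_2}=-\im(\omega^2)\int_{r_1}^{r_2}w|\psi|^2dr,\qquad
\im\big(p\psi_{\rm out}'\bar\psi_{\rm out}\big)=\omega\quad(\omega>0).
\end{equation}
The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\leq a\leq Cb$.

\section{The effective potential for arbitrary multipoles}\label{sec:pot}
We first show that the single peak seen in the examples of Ref.~\cite{Gong} has no exceptions.

\begin{theorem}\label{th:barrier}
Let $0\leq\alpha\leq\alpha_e$, $0\leq r_b\leq\rho_+$ and $l\geq0$. On $\rho>\rho_+$, the potential $V$ is positive and has exactly one critical point, which is a nondegenerate maximum.
\end{theorem}

\begin{proof}
Put $\tau=\rho_+/\rho\in(0,1)$, $q=\alpha^2/\rho_+^4=2/\rho_+-1\in[0,1/3]$ and $\beta=r_b^2/\rho_+^2\in[0,1]$. In this proof primes denote $\tau$ derivatives. We have
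\begin{align}
g&=(1-\tau)G,\qquad G=1-q(\tau+\tau^2+\tau^3),\\
h&=\big[(1+q)\tau-4q\tau^4\big](1-\beta\tau^2)+\beta\tau^2g=\tau H,\\
H&=1+q-4q\tau^3+\beta\big[\tau-2(1+q)\tau^2+5q\tau^5\big].
\end{align}
The function $G$ is positive, nonincreasing and concave, and $h>0$. So $V$ is positive and vanishes at both ends of the interval.

Suppose $l\geq1$. Since $\beta\le1$,
\[
h''\leq\beta\big[2-12(1+q)\tau-48q\tau^2+150q\tau^4\big].
\]
The bracket is affine in $q$. It is at most $2$ for $q=0$ and at most $2+18\tau^4$ for $q=1/3$. Hence $h''\leq20$ and $[\ln(L+h)]''\leq10$. Therefore
\[
(\ln V)''\leq10-\frac{2}{\tau^2}-\frac1{(1-\tau)^2}\leq10-(1+2^{1/3})^3<0,
\]
which proves the claim.

Suppose $l=0$, so that $V\propto\tau^3(1-\tau)GH$. As $H$ is affine in $\beta$ and in $q$ separately, it is a convex combination of the four positive functions
\[
1,\qquad \tfrac43(1-\tau^3),\qquad(1-\tau)(1+2\tau),\qquad H_4=\tfrac13(1-\tau)^2(4+11\tau+10\tau^2+5\tau^3).
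\]
All four are nonincreasing for $\tau\geq3/4$; for the last, $H_4'/H_4\leq-2/(1-\tau)+3/\tau<0$. Thus $V'<0$ for $\tau>3/4$. The first three functions are concave, and for $\tau\leq3/4$,
\[
3H_4''=100\tau^3-24\tau-16\leq11\tau\leq3H_4/(1-\tau)^2 .
\]
Hence $H''/H\leq(1-\tau)^{-2}$ and $(\ln V)''\leq-3/\tau^2<0$ on $(0,3/4]$.
\end{proof}

For a wormhole, differentiating Eq.~\eqref{V} at $\rho=r_b$ gives
\begin{equation}
\rho^3V_\rho=L(\rho g_\rho-2g)+4g(\rho g_\rho-g).
\end{equation}
The throat is the bottom of a well when this expression is positive, and the top of a barrier when it is negative.

\section{The echo cavity near the transition}\label{sec:echo}
Let a wormhole $P$ approach a point $P_c$ of either branch, and let $l\geq1$. Denote by $r_0\geq0$ the position of the minimum of $f$, and set
\begin{equation}\label{scales}
\begin{gathered}
\rho_0=\rho(r_0),\quad f_0=f(r_0),\quad k=\tfrac12f''(r_0),\quad\epsilon=\sqrt{f_0/k},\quad\kappa=\sqrt{f_0k},\\
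\Delta=\frac12+\sqrt{\frac14+\frac{L}{k\rho_0^2}} .
\end{gathered}
\end{equation}
Table~\ref{tab} lists these data, together with the number $N_w$ of minima of $f$ on the real line. On both branches $f_0\to0$ while $k$ has a positive limit, so the horizon that forms is degenerate. The limit $\Delta_c$ of $\Delta$ exceeds $1$.

\begin{table}[htbp]
\caption{Data of the wells near the two branches of the transition.}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
 & Branch I & Branch II\\ \hline
$N_w$ & $1$ & $2$\\
$\rho_0$ & $r_b$ & $(2\alpha^2)^{1/3}$\\
$f_0$ & $g(r_b)\asymp r_b-\rho_+$ & $1-3/(2\rho_0)\asymp\alpha-\alpha_e$\\
$k\rho_0^2$ & $1/r_b-2\alpha^2/r_b^4$ & $3r_0^2/\rho_0^3$\\
$\Delta_c(\Delta_c-1)$ & $L\rho_+/(2\rho_+-3)$ & $9L/(18-8r_b^2)$\\ \hline
\end{tabular}
\end{table}

With $s=r-r_0$, Taylor's theorem gives, uniformly in $P$,
\begin{equation}\label{taylor}
f=k(s^2+\epsilon^2)\,[1+O(s)].
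\end{equation}
Put $s=\epsilon z$, $z=\tan\varphi$ and $\omega=\kappa\nu$. For bounded $z$, Eq.~\eqref{SL} tends to the wave equation on global AdS$_2$,
\begin{equation}\label{ads}
-u_{\varphi\varphi}+\frac{\Delta(\Delta-1)}{\cos^2\varphi}\,u=\nu^2u .
\end{equation}
Let $u(z,\nu)$ be the unique solution with $z^\Delta u\to1$ as $z\to+\infty$. For $z\geq0$ it equals $\cos^\Delta\!\varphi\;{}_2F_1(\frac{\Delta+\nu}2,\frac{\Delta-\nu}2;\Delta+\frac12;\cos^2\varphi)$. The Gauss connection formula \cite{DLMF} gives
\begin{equation}\label{u0}
u(0,\nu)=\frac{\sqrt\pi\,\Gamma(\Delta+\frac12)}{\Gamma(\frac{\Delta+1+\nu}2)\Gamma(\frac{\Delta+1-\nu}2)},\qquad
u_z(0,\nu)=-\frac{2\sqrt\pi\,\Gamma(\Delta+\frac12)}{\Gamma(\frac{\Delta+\nu}2)\Gamma(\frac{\Delta-\nu}2)} .
\end{equation}
At $\nu=n+\Delta$, with $n=0,1,\dots$, the solution is $u=\cos^\Delta\!\varphi\;C_n^{(\Delta)}(\sin\varphi)/C_n^{(\Delta)}(1)$. It has parity $(-1)^n$ in $z$, and the Gegenbauer normalization integral \cite{DLMF} gives
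\begin{equation}\label{An}
\int_{-\pi/2}^{\pi/2}u^2d\varphi=\frac1{A_n},\qquad A_n=\frac{2^{1-2\Delta}(n+\Delta)\,\Gamma(n+2\Delta)}{n!\,\Gamma(\Delta+\frac12)^2}.
\end{equation}

Two features of the cavity follow.
\begin{enumerate}
\item By Eq.~\eqref{taylor}, light crosses one well in the time $\pi/\kappa+O(|\ln\kappa|)$. The echo delay therefore grows as $f_0^{-1/2}$ on both branches, as for the AdS$_2$ throat of Ref.~\cite{Abedi}.
\item In the time $\pi/\kappa$, the $n$th mode of Eq.~\eqref{ads} acquires the factor $(-1)^ne^{-i\pi\Delta}$. In the limiting cavity, a positive-frequency pulse thus reappears as its mirror image, changed only by a constant phase.
\end{enumerate}
Equation~\eqref{ads} describes a closed cavity, so it does not determine the rate of leakage. We turn to that next.

\section{QNFs on the two sides of the transition}\label{sec:qnf}

\subsection{Regular black holes}
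\begin{theorem}\label{th:rbh}
Fix $l\geq0$ and a neighborhood of the corner. There is $\theta_0>0$ such that no RBH outside that neighborhood has a QNF with $-\theta_0\leq\arg\omega<\pi/2$. In particular, all QNFs of all these RBHs satisfy $\im\omega<0$ and $Q\leq\frac12\cot\theta_0$.
\end{theorem}
The proof, in Appendix~\ref{app:A}, combines Theorem~\ref{th:barrier} with a rotation of the tortoise coordinate into the complex plane. The rotation angle does not shrink when the surface gravity tends to zero.

\subsection{Wormholes near the transition}
The exterior enters the damping rate through one static number. On the background $P_c$, let $\chi$ be the solution of $(p\chi')'=L\chi$ on $r>r_0$ that decays at infinity. Define $B$ by
\begin{equation}\label{B}
\chi\sim r^{-l-1}\quad(r\to\infty),\qquad\chi\sim B\,(r-r_0)^{-\Delta_c}\quad(r\to r_0).
\end{equation}
The point $r_0$ is a regular singular point with exponents $-\Delta_c$ and $\Delta_c-1>0$. Integrating inward from infinity shows that $\chi>0$ and $\chi'<0$. So $\chi$ cannot vanish at $r_0$, and $B>0$.

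\begin{theorem}\label{th:wh}
Fix $l\geq1$ and a point $P_c$ on branch I or II. There is $\theta>0$ with the following property. Let $\Lambda>0$, with $\Lambda-\Delta_c$ not an integer. For all wormholes $P$ close enough to $P_c$, the QNFs in the sector $0<|\omega|\leq\Lambda\kappa$, $|\arg\omega|\leq\theta$ are labelled by the integers $0\leq n<\Lambda-\Delta_c$. For each $n$ there is exactly one, of parity $(-1)^n$, near branch I, and exactly one of each parity near branch II. As $P\to P_c$,
\begin{align}
\re\omega_n&=\kappa\,(n+\Delta)\,[1+o(1)],\label{reom}\\
-\im\omega_n&=\frac{2\,(n+\Delta)^{2l+1}\,\Gamma(n+2\Delta)}{N_w\,n!\,\big[(2l-1)!!\,\rho_0B\,\Gamma(\Delta+\frac12)\big]^2}\;\kappa^{2l+1}\Big(\frac\epsilon2\Big)^{2\Delta}[1+o(1)].\label{imom}
\end{align}
\end{theorem}
Here $\Delta$ is evaluated at $P$. The proof is in Appendix~\ref{app:B}. We note three consequences.
\begin{enumerate}
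\item The quality factor satisfies $Q_n\asymp f_0^{-(l+\Delta)}$. By Theorem~\ref{th:rbh}, every quality factor stays bounded when the same point $P_c$ is approached from the RBH side.
\item The exponent depends on where the transition is crossed. For $l=1$, its limit $l+\Delta_c$ is $(3+\sqrt{17})/2\approx3.56$ in the Simpson-Visser case $\alpha=0$. It is about $3.88$ at $\alpha=1$ on branch I, and about $2.93$ at $r_b=1$ on branch II.
\item The number $B$ cancels in ratios:
\begin{equation}
\frac{\im\omega_n}{\im\omega_0}\to\Big(1+\frac n{\Delta_c}\Big)^{2l+1}\frac{\Gamma(n+2\Delta_c)}{n!\,\Gamma(2\Delta_c)} .
\end{equation}
Thus $n=0$ has both the lowest frequency and the weakest damping in this family.
\end{enumerate}

\subsection{Wormholes at finite distance from the transition}
To treat a specific wormhole we need explicit error bounds. It is classical that shape resonances lie near eigenvalues of a truncated problem in the semiclassical limit \cite{CDKS}, and Neumann-to-Dirichlet maps have been used to compute resonances \cite{LM}. The following theorem gives a non-asymptotic bound of this type.

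Fix a parity and a radius $R$, and write $\rho_R=\rho(R)$. Consider Eq.~\eqref{SL} on $[0,R]$ as an eigenvalue problem for $\lambda=\omega^2$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues for $\psi'(R)=0$. Let $\lambda_D\in(\lambda_0,\lambda_1)$ be the lowest eigenvalue for $\psi(R)=0$, and put $\delta=\lambda_D-\lambda_0$.

\begin{theorem}\label{th:disc}
Consider a wormhole with $\alpha^2\leq3$ and $r_b\leq3$, and let $l\ge1$ and $\rho_R\geq5$. Suppose that
\begin{equation}\label{hyp}
\lambda_1-\lambda_0>4\delta,\qquad36\rho_R^2\delta^2\leq\lambda_0-2\delta .
\end{equation}
Then exactly one QNF of the chosen parity satisfies $|\omega^2-\lambda_0|\leq2\delta$. It has $\im\omega<0$ and
\begin{equation}\label{disc}
|\omega^2-\lambda_D|<\lambda_D-\lambda_0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For $\alpha=1$, $r_b=1.9$ and $l=1$, there is an even QNF with
\begin{equation}
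0.140<\re\omega<0.146,\qquad0<-\im\omega<6\times10^{-4}.
\end{equation}
\end{corollary}
The proofs are in Appendices~\ref{app:C} and~\ref{app:D}. The leading term of Eq.~\eqref{reom} is $\kappa\Delta\approx0.143$, which lies inside this interval.

For the same parameters and parity, Table II of Ref.~\cite{Gong} lists $0.314188-0.0069937i$ as the fundamental QNF. We do not dispute that this is a QNF. By Corollary~\ref{cor}, however, it is not the fundamental one, whether modes are ordered by frequency or by damping. For $\alpha=1$ and $r_b=2$, we find $\kappa\Delta\approx0.22$, against a tabulated real part of about $0.33$. This suggests that the tabulated mode is again an overtone, but we have not proved it.

\section{Conclusion and discussion}\label{sec:concl}
The scalar spectrum of the LQBB behaves very differently on the two sides of the black hole--wormhole transition. On the RBH side, the potential is always a single barrier and the quality factor at fixed $l$ stays bounded. On the wormhole side, trapped modes appear with the frequencies \eqref{reom} and damping rates \eqref{imom}. They are single on branch I and come in parity doublets on branch II. The echo delay has the same exponent along both branches, whereas the lifetime exponent depends on $\alpha$ and $r_b$.

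Corollary~\ref{cor} shows that such slow modes are already present at parameters studied numerically. They can lie far below the frequency of the barrier top, so a root search started there may miss them. Equation~\eqref{reom} supplies starting values, and Theorem~\ref{th:disc} supplies a check that uses only real eigenvalues.

Our theorems concern the potential and the QNFs; we have not estimated the full time-domain signal. The angle $\theta_0$ is not explicit, and Theorem~\ref{th:wh} omits $l=0$. At the corner, $f$ has a zero of fourth order and $\Delta$ diverges, so a different scaling limit is needed. Electromagnetic and gravitational perturbations are natural next cases.

\appendix

\section{The complex scaling method}\label{app:A}
We prove Theorem~\ref{th:rbh}. Excluding resonances by complex scaling and a virial inequality is a standard idea \cite{BCD}; see Ref.~\cite{Stucker} for recent mode-free regions for Schwarzschild. The work here lies in making the estimates uniform as the horizon degenerates.

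Let $P$ range over the compact set obtained from $\{0\le\alpha\leq\alpha_e,\ 0\leq r_b\leq\rho_+\}$ by removing an open neighborhood of the corner. All constants are uniform on this set. Place $x=0$ at the maximum of $V$, which depends continuously on $P$, and write $\langle x\rangle=(1+x^2)^{1/2}$.

\emph{Step 1: $V$ is analytic for $|\im x|\leq c\langle\re x\rangle$, and $|V|\leq C\langle\re x\rangle^{-2}$ there.}
Put $\eta=\rho-\rho_+=e^\xi$, $d_1=\rho_+-\rho_-$, $d_2=\rho_+-r_b$ and $d=\min(1,d_1,d_2)$. Since the corner is excluded, $\max(d_1,d_2)\geq c$. We have
\begin{equation}\label{flow}
\frac{d\xi}{dx}=F(\eta)=(\eta+d_1)(\eta+d_2)^{1/2}\,\frac{(\rho+r_b)^{1/2}(\rho-\rho_3)(\rho-\bar\rho_3)}{\rho^5},
\end{equation}
where $\rho_3,\bar\rho_3$ are the remaining roots of $\rho^4g$. The four roots sum to $2$, so $\re\rho_3\leq1/4$. Hence every linear factor in $F$ has the form $\eta+d_j$ with $\re d_j\geq d$.

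Fix a real point $x_1$, with corresponding values $\eta_1,\xi_1,F_1$. Let $N=1+\ln(d/\eta_1)$ if $\eta_1<d$, and $N=1$ otherwise. On the complex disc $|\xi-\xi_1|\leq N/4$,
\[
|\eta-\eta_1|\leq\eta_1(e^{N/4}-1)\leq\tfrac12(\eta_1+d).
\]
Each linear factor therefore changes by at most half its modulus, and $|F|\leq CF_1$. By Cauchy's existence theorem, the solution $\xi(x)$ of Eq.~\eqref{flow} is analytic and stays in this disc for $|x-x_1|\leq cN/F_1$. It remains to show that
\begin{equation}\label{two}
\langle x_1\rangle\leq CN/F_1,\qquad|V|\leq CF_1^2/N^2\quad\text{on the disc}.
\end{equation}

For $\eta_1\geq1$, both bounds follow from $N=1$, $F_1\asymp1/\eta_1$ and $|V|\leq C/\eta_1^2$. Now let $\eta_1<1$. For $\eta_1\leq\eta\leq1$ we have $F(\eta)\geq cF_1[(\eta+d)/(\eta_1+d)]^{1/2}$. Hence $\int_{\eta_1}^1d\eta/(\eta F)\leq CN/F_1$, which gives the first bound. On the disc, $|V|\leq C|g|\leq C\eta_1e^{N/4}(\eta_1+d_1)$, so
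\[
\frac{N^2|V|}{F_1^2}\leq\frac{CN^2e^{N/4}\eta_1}{(\eta_1+d_1)(\eta_1+d_2)}\leq\frac{CN^2e^{N/4}\eta_1}{\eta_1+d}\leq CN^2e^{-3N/4}\leq C .
\]
This proves Eq.~\eqref{two}. The discs in $x$ are centered on the real axis, so the continuations agree on overlaps.

\emph{Step 2: the sector.}
For small $\theta>0$ and real $y$, Step 1 and Cauchy's estimates give
\begin{equation}
V(ye^{i\theta})=V(y)+i\theta\,yV_x(y)+O(\theta^2\langle y\rangle^{-2}).
\end{equation}
The potential is integrable along the rotated line. The Volterra equations on its two halves therefore continue the solutions $\Phi\sim e^{\pm i\omega x}$ to $-\theta<\arg\omega<\pi/2$, and these solutions decay exponentially along the line. A QNF in this range gives a function $\phi(y)=\Phi(ye^{i\theta})$, normalized in $L^2$, with
\begin{equation}\label{form}
\omega^2=e^{-2i\theta}\|\phi_y\|^2+\int V(ye^{i\theta})|\phi|^2dy .
\end{equation}
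By Theorem~\ref{th:barrier}, $yV_x(y)\leq0$. By compactness, $yV_x(y)\leq-c$ for $1\leq y\leq2$. Hence
\[
-\im\omega^2\geq c\theta\Big(\|\phi_y\|^2+\int_1^2|\phi|^2dy\Big)-C\theta^2\int\langle y\rangle^{-2}|\phi|^2dy .
\]
Hardy's inequality bounds the last integral by a constant times the bracket. By Eq.~\eqref{form}, $|\omega|^2$ is then also bounded by a constant times the bracket. Fixing $\theta$ small, we obtain $-\im\omega^2\geq c'|\omega|^2$ with a uniform $c'>0$. Any $\theta_0\in(0,\theta)$ with $\sin2\theta_0<c'$ has the required property. \qed

\section{The matching method}\label{app:B}
We prove Theorem~\ref{th:wh}. Put $\hat\psi=(-i\omega)^l\psi_{\rm out}/(2l-1)!!$ and fix a large radius $R$.

\emph{Step 1: the far region.}
Let $e_l(\zeta)$ be the Riccati-Hankel function with $e_l\sim e^{i\zeta}$ at infinity. It is $e^{i\zeta}$ times a polynomial in $1/\zeta$, and $e_l\sim(2l-1)!!\,(i/\zeta)^l$ at zero. It has finitely many zeros, none of them positive. Choose $\theta<\pi/16$ so that none lies in $|\arg\zeta|\leq3\theta$. In that sector,
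\begin{equation}\label{hankel}
|e_l(\zeta)|\asymp(1+|\zeta|^{-l})\,e^{-\im\zeta}.
\end{equation}
For large $|x|$ with $|\arg x|<\pi/4$, the relation $x=\rho+2\ln\rho+O(1/\rho)$ is invertible. It gives $V_1:=V-L/x^2=O(|x|^{-3}\ln|x|)$, uniformly in $P$.

For $|\arg\omega|\leq\theta$, write $\rho\psi_{\rm out}=e_l(\omega x)a(x)$ on the ray $x(R)+e^{2i\theta}[0,\infty)$. Then
\[
a(x)=1+\int_x^\infty K(x,x')V_1(x')a(x')\,dx',\qquad K(x,x')=\int_x^{x'}\frac{e_l(\omega x')^2}{e_l(\omega x'')^2}\,dx'' .
\]
Both $|x|$ and $\im(\omega x)$ increase along the ray, so Eq.~\eqref{hankel} gives $|K|\leq C|x'|$. Since $xV_1$ is integrable, the Volterra series converges uniformly in $\omega$ and $P$. By dominated convergence,
\begin{equation}\label{far}
(\hat\psi,\hat\psi')(R)\to(\chi,\chi')(R)\qquad\text{as }(\omega,P)\to(0,P_c),\quad|\arg\omega|\leq\theta .
\end{equation}

\emph{Step 2: descent into the well.}
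Let $\omega=\kappa\nu$ with $|\nu|\leq\Lambda$. For $\epsilon\leq s\leq R-r_0$, define
\[
Z=s^\Delta\Big(\hat\psi,\ \frac{p\hat\psi'}{k\rho_0^2s}\Big)^T .
\]
Equations~\eqref{SL} and \eqref{taylor} give
\begin{equation}
s\frac{dZ}{ds}=(D+E)Z,\qquad D=\begin{pmatrix}\Delta&1\\ \Delta(\Delta-1)&\Delta-1\end{pmatrix},\qquad\|E\|\leq C\Big(s+\frac{\epsilon^2}{s^2}\Big).
\end{equation}
The matrix $D$ has eigenvalues $0$ and $2\Delta-1>0$, and null vector $Z_0=(1,-\Delta)^T$. Its flow is therefore bounded toward smaller $s$. Also $\int\|E\|\,ds/s\leq C$, so Gronwall's inequality and Eq.~\eqref{far} give
\begin{equation}\label{Zb}
|Z(s)|\leq C\qquad(\epsilon\leq s\leq R-r_0).
\end{equation}
For $\epsilon\leq\epsilon z\leq s_1$, Duhamel's formula then yields
\[
|Z(\epsilon z)-BZ_0|\leq C\big(|Z(s_1)-BZ_0|+s_1+z^{-2}\big).
\]
Let $P\to P_c$ at fixed $s_1$ and $z$, using Eq.~\eqref{far} and continuous dependence on $[s_1,R-r_0]$. Then let $s_1\to0$, using the Frobenius expansion behind Eq.~\eqref{B}. The result is $\limsup|Z(\epsilon z)-BZ_0|\leq Cz^{-2}$.

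Define $v(z)=\epsilon^\Delta\hat\psi(r_0+\epsilon z)/B$. By Eq.~\eqref{Zb}, its Cauchy data at $z=1$ are bounded. Every subsequential limit solves Eq.~\eqref{ads} with $\Delta=\Delta_c$ and satisfies $z^{\Delta_c}v\to1$, so it equals $u$. Thus $v\to u$ and $v_z\to u_z$, uniformly for bounded real $z$ and for $\nu$ in the sector.

Near branch II we also need the solutions $\psi_\pm$ with data $(\psi,\psi')=(1,0)$ and $(0,1)$ at $r=0$. At $\omega=0$ and $P=P_c$ they are positive and increasing on $(0,r_0)$. Hence they behave as $B_\pm|s|^{-\Delta_c}$ with $B_\pm>0$. The same argument, with $s$ replaced by $-s$, gives the analogue of Eq.~\eqref{Zb} and shows that $\epsilon^\Delta\psi_\pm(r_0+\epsilon z)/B_\pm\to u(-z,\nu)$.

\emph{Step 3: counting the modes.}
Near branch I, the even and odd QNFs are the zeros in $\nu$ of $v_z(0)$ and $v(0)$. These analytic functions converge to $u_z(0,\nu)$ and $u(0,\nu)$. Near branch II, the QNFs of each parity are the zeros of the Wronskian of $\hat\psi$ and $\psi_\pm$. After rescaling, it converges to a nonzero multiple of $u(0,\nu)u_z(0,\nu)$.

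By Eq.~\eqref{u0}, the zeros of $u_z(0,\nu)$ and $u(0,\nu)$ in $\re\nu\geq0$ are simple. They lie at $\nu=n+\Delta_c$, with $n$ even and odd respectively. Uniform convergence and Hurwitz's theorem give the stated count and Eq.~\eqref{reom}.

\emph{Step 4: the damping rate.}
Let $\omega=\omega_R+i\omega_I$ be one of these QNFs. By Eq.~\eqref{taylor}, $w\,dr=(\rho_0^2/\kappa)[1+O(s)]\,d\varphi$. Step 2 shows that $v$ is bounded on $0\le r\le R$. (Near branch II, $v$ is a multiple of the rescaled $\psi_\pm$, and the factor tends to $(-1)^n$.) Dominated convergence and Eq.~\eqref{An} give
\begin{equation}\label{norm}
\mathcal N:=\int_0^Rw|\hat\psi|^2dr=\frac{N_w\rho_0^2B^2}{2\kappa A_n\epsilon^{2\Delta}}\,[1+o(1)].
\end{equation}
The factor $N_w/2$ appears because $r>0$ contains half a well near branch I and a whole well near branch II.

Let $m(\omega)=(p\hat\psi'/\hat\psi)(R)$. By Eq.~\eqref{far}, $m$ is analytic and bounded for small $\omega$ in the sector. Cauchy's estimate on a disc of radius $c\kappa$ gives $m(\omega)=m(\omega_R)+O(|\omega_I|/\kappa)$. The two identities in Eq.~\eqref{green} now imply
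\begin{equation}
-2\omega_R\omega_I\,\mathcal N=|\hat\psi(R)|^2\im m(\omega)=\frac{\omega_R^{2l+1}}{[(2l-1)!!]^2}\,[1+o(1)]+O\Big(\frac{|\omega_I|}{\kappa}\Big).
\end{equation}
Since $\omega_R\mathcal N\asymp\kappa^{-2\Delta}$ and $\Delta>1$, the last term is negligible compared with the left side. Substituting Eqs.~\eqref{norm}, \eqref{An} and \eqref{reom} gives Eq.~\eqref{imom}. \qed

\section{The enclosure method}\label{app:C}
We prove Theorem~\ref{th:disc}. In flat space and at real frequency, the outgoing Dirichlet-to-Neumann map on a sphere has negative real part \cite{Nedelec}. We need a version for the curved exterior and complex frequency.

\begin{lemma}\label{lem}
Let $\alpha^2\leq3$, $r_b\leq3$ and $\rho_R\geq5$. If $\lambda=\omega^2$ satisfies $\re\lambda>0$ and $0\leq-\im\lambda\leq\sqrt{\re\lambda}/(3\rho_R)$, then $\re(p\psi_{\rm out}'\bar\psi_{\rm out})(R)<0$.
\end{lemma}

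\begin{proof}
Put $S=(1-r_b^2/\rho^2)^{1/2}$, $\Pi=\rho^2gS$ and $W=\rho^2/(gS)$. Equation~\eqref{SL} becomes $(\Pi\psi_\rho)_\rho=(L/S-\lambda W)\psi$. Its coefficients are analytic for $|\rho|\geq5$, and infinity is an irregular singular point of rank one. Hence $\psi=\psi_{\rm out}$ is asymptotic to a multiple of $e^{i\omega\rho}\rho^{2i\omega-1}$ along the ray $\rho=\rho_R+iy$, $y\ge0$ (Ref.~\cite{Olver}, Chap.~7). It decays exponentially there because $\re\omega>0$. Multiplying by $\bar\psi$ and integrating along the ray gives
\begin{equation}\label{ray}
-\re(p\psi'\bar\psi)(R)=\int_0^\infty\Big[\im\Pi\;|\psi_y|^2+\im\Big(\lambda W-\frac LS\Big)|\psi|^2\Big]dy .
\end{equation}
On the ray $\im\rho^{-2}\leq0$, so $\im(1/S)\leq0$. The term containing $L$ is therefore nonnegative.

As power series in $\zeta=1/\rho$, both $gS=1-2\zeta+\cdots$ and $1/(gS)=1+2\zeta+\cdots$ are majorized by
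\[
T(\zeta)=\sum_jT_j\zeta^j=(1-2\zeta-3\zeta^4)^{-1}(1-9\zeta^2)^{-1/2}.
\]
At $\zeta=1/5$ we have $T<2.11$ and
\[
\sum_{j\geq3}(j-2)T_j\zeta^{j-1}=\frac{\zeta T_\zeta-2T+2+2\zeta}{\zeta}<4.31 .
\]
Using $|\im\rho^{-j}|\leq jy/\rho_R^{\,j+1}$, we obtain
\begin{gather*}
\im\Pi\geq(2\rho_R-6.31)y\geq0.73\rho_Ry,\qquad\im W\geq(2\rho_R-2.31)y\geq1.5\rho_Ry,\\
\re W\leq\rho_R^2\,T(1/\rho_R)\leq2.11\rho_R^2 .
\end{gather*}
Integration by parts gives $\int|\psi|^2dy\leq2\int y|\psi||\psi_y|dy$. Since $0.73\times1.5>1$, the right side of Eq.~\eqref{ray} is at least
\[
\big(\rho_R\sqrt{\re\lambda}-2.11\rho_R^2|\im\lambda|\big)\int_0^\infty|\psi|^2dy>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}]
Work on the disc $|\lambda-\lambda_0|\leq2\delta$, and let $m=(p\psi_{\rm out}'/\psi_{\rm out})(R)$. Where $\im\lambda\leq0$, Lemma~\ref{lem} applies by Eq.~\eqref{hyp} and gives $\re m<0$. Where $\im\lambda\geq0$, Eq.~\eqref{green} on $[R,\infty)$ gives $\im m>0$. In both cases $\psi_{\rm out}(R)\neq0$, so $m$ is analytic on the disc.

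Let $\psi$ be the solution of the chosen parity with fixed data at $r=0$. Let $\phi_j$ be the Neumann eigenfunctions, normalized with weight $w$. The eigenfunction expansion of the Neumann Green function at $(R,R)$ reads
\[
\mathcal G(\lambda):=\frac{\psi(R)}{p\psi'(R)}=\sum_{j\geq0}\frac{c_j}{\lambda_j-\lambda},\qquad c_j=\phi_j(R)^2>0 .
\]
On the disc, for $j\geq1$, the condition $\lambda_j-\lambda_0>4\delta$ gives
\[
\re\frac1{\lambda_j-\lambda}\geq\frac1{\lambda_j-\lambda_0+2\delta}>\frac1{2(\lambda_j-\lambda_D)} .
\]
Since $\mathcal G(\lambda_D)=0$, we have $\sum_{j\geq1}c_j/(\lambda_j-\lambda_D)=c_0/\delta$. Therefore
\begin{equation}\label{ReG}
\re\mathcal G(\lambda)>c_0\Big[\frac1{2\delta}-\re\frac1{\lambda-\lambda_0}\Big].
\end{equation}
In particular, $\re\mathcal G>0$ on the boundary circle.

For $0\leq\mu\leq1$, consider the analytic function $J_\mu=p\psi'(R)-\mu m\psi(R)$. It has no zero with $\im\lambda>0$, because there $\im m>0$, whereas $\im(p\psi'\bar\psi)(R)<0$ by Eq.~\eqref{green}. It has no zero on the closed lower half of the circle, because there $\re m<0$ and $\re\mathcal G>0$. The number of zeros in the disc is thus independent of $\mu$. For $\mu=0$ there is one, at $\lambda_0$.

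Hence $J_1$ has exactly one zero, which gives the QNF. It is not real, since for real $\lambda$ the solution $\psi$ is real and $\im m>0$. So $\im\lambda<0$, and $\re\mathcal G=\re(1/m)<0$ at this zero. Equation~\eqref{ReG} gives $\re(\lambda-\lambda_0)^{-1}>1/(2\delta)$, which is equivalent to Eq.~\eqref{disc}.
\end{proof}

\section{Estimates for $\alpha=1$ and $r_b=1.9$}\label{app:D}
We prove Corollary~\ref{cor} by applying Theorem~\ref{th:disc} with $L=2$, even parity and $R=5$, so that $\rho_R^2=28.61$.

\emph{Step 1: the coefficients.}
Put $U=1/w$. At the throat,
\[
p_0=0.087008\ldots,\quad f_0=0.024102\ldots,\quad k=0.103282\ldots,\quad U_0=0.0066764\ldots
\]
As functions of $r^2$, $p=\rho^2-2\rho+\rho^{-2}$ is convex and $f$ is concave; the latter holds because $\rho^3>4$. The slope of $p$ in $r^2$ is $0.3969\ldots$ at the throat. Also $p(1)=0.5327\ldots$, $f(1)=0.1155\ldots$ and $p(5)=17.947\ldots$. Hence on $[0,1]$,
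\begin{equation}\label{in}
\begin{gathered}
p_0+0.396r^2\leq p\leq\bar p:=0.0871+0.446r^2,\\
r_b^4\leq\rho^4\leq r_b^4+8.22r^2,\qquad f\geq0.024+0.09r^2,
\end{gathered}
\end{equation}
and on $[1,5]$,
\begin{equation}\label{out}
\tfrac12r^2\leq p\leq\tfrac34r^2,\qquad U\geq0.0219 .
\end{equation}
The lower bound on $p$ in Eq.~\eqref{out} follows from $p-r^2/2=(\rho-2)^2/2+\rho^{-2}-0.195$ and $\rho^{-2}\geq1/4-(\rho-2)/4$. The function $U$ first increases and then decreases, since $U_\rho=-2(\rho^4-3\rho^3+3)/\rho^7$. So it suffices to check the bound on $U$ at the endpoints. It also follows that $U\geq U_0$ on $[0,5]$.

\emph{Step 2: $\lambda_0<0.0207$.}
For $\psi=\Phi/\rho$, integration by parts leaves a negative boundary term, so
\[
\int_0^5(p\psi'^2+2\psi^2)\,dr\leq\int_0^5\Big(f\Phi'^2+\frac{2+h}{\rho^2}\Phi^2\Big)dr,\qquad\int_0^5w\psi^2dr=\int_0^5\frac{\Phi^2}{f}\,dr .
\]
Concavity gives $f\leq\bar f:=f_0+kr^2$ and $h\leq rf'+f\leq f_0+3kr^2$. Since $3kr_b^2<2$, we get $(2+h)/\rho^2\leq(2+f_0)/r_b^2$. Define $\gamma=2.8830\ldots$ by $k\gamma(\gamma-1)=(2+f_0)/r_b^2$. The trial function $\Phi=\bar f^{-\gamma/2}$ satisfies
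\[
-(\bar f\Phi')'+k\gamma(\gamma-1)\Phi=f_0k\gamma^2\,\Phi/\bar f,\qquad\Phi'(0)=0,\quad\Phi'(5)<0 .
\]
The Rayleigh principle gives $\lambda_0\leq f_0k\gamma^2=0.02069\ldots$. In particular, $2-\lambda_0w\geq1$ on $[1,5]$.

\emph{Step 3: $\lambda_0>0.0198$.}
Let $\psi_N>0$ be the Neumann ground state, with $\psi_N(5)=1$, and put $y=-p\psi_N'/\psi_N$. Then
\[
y'=y^2/p-2+\lambda_0w,\qquad y(0)=y(5)=0 .
\]
We use the following comparison principle. If $Y'\geq Y^2/p-2+\lambda_0w$ on an interval, then $y\geq Y$ (or $y>Y$) at the right endpoint implies the same inequality on the whole interval.

The function $Y=r(125-r^3)/(125+2r^3)$ solves $Y'=2Y^2/r^2-1$ and vanishes at $r=5$. By Eq.~\eqref{out}, the principle applies on $[1,5]$ and gives $y(1)\geq124/127>0.97$.

Suppose $\lambda_0\leq2.97U_0$. Then Eq.~\eqref{in} gives $2.97p\geq(0.97r)^2+\lambda_0\rho^4$ on $[0,1]$. The principle with $Y=0.97r$ yields $y(0)>0$, which is false. Thus $\lambda_0>2.97U_0>0.0198$.

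\emph{Step 4: $\delta<1/6000$.}
On $[0.1,1]$, Eq.~\eqref{in} and Step 2 give
\[
3p-\lambda_0\rho^4-(r-0.1)^2\geq-0.0088+0.017r^2+0.2r-0.01>0 .
\]
The comparison principle therefore gives $y\geq r-0.1$ there. On $[0,0.1]$ we have $\lambda_0w\geq2.97p_0/\bar p>2$, so $y\geq0$. Thus $\psi_N$ is nonincreasing on $[0,1]$, and for $0.1\le r\le1$,
\[
\frac{\psi_N(r)}{\psi_N(1)}\geq e^{I(r)},\qquad I(r)=\int_r^1\frac{r'-0.1}{\bar p(r')}\,dr' .
\]
The integrals needed are logarithms and arctangents:
\[
I(0.3)>1.32,\qquad I(0.5)>0.945,\qquad\int_0^{0.3}\frac{r_b^4}{\bar p}\,dr>39.4,\qquad\int_{0.3}^{0.5}\frac{r_b^4}{\bar p}\,dr>16.5 .
\]
Since $w\geq r_b^4/\bar p$,
\begin{equation}\label{mass}
\int_0^1w\,\frac{\psi_N^2}{\psi_N(1)^2}\,dr>14\times39.4+6.6\times16.5>660 .
\end{equation}

Next let $\sigma(r)=\int_r^5dr'/(p\psi_N^2)$. The function $\psi_D=\sigma\psi_N$ solves Eq.~\eqref{SL} at $\omega^2=\lambda_0$, with $\psi_D(5)=0$ and $-p\psi_D'(5)=1$. For both $\psi_N$ and $\psi_D$, the pair $(\psi,j)$ with $j=-p\psi'$ obeys
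\[
-\psi'=j/p,\qquad-j'=(2-\lambda_0w)\psi,
\]
with nonnegative data at $r=5$. On $[1,5]$, replacing $p$ by $3r^2/4$ and $2-\lambda_0w$ by $63/64$ can only decrease the solutions. The resulting equation is solved by $r^{-7/4}$ and $r^{3/4}$, so
\[
\psi_N(1)\geq\frac{3\cdot5^{7/4}+7\cdot5^{-3/4}}{10}>5.22,\qquad\psi_D(1)\geq\frac8{75}\big(5^{7/4}-5^{-3/4}\big)>1.75 .
\]
Use $\psi_N\min\{\sigma,\sigma(1)\}$ as a trial function for $\lambda_D$. Its energy exceeds $\lambda_0$ times its squared norm by $\int_1^5p\psi_N^2\sigma'^2dr=\sigma(1)$. With Eq.~\eqref{mass},
\[
\frac1\delta\geq\sigma(1)\int_0^1w\psi_N^2\,dr>660\,\psi_N(1)\psi_D(1)>6000 .
\]

\emph{Step 5: $\lambda_1>0.026$.}
Splitting the interval at $r=1$ with Neumann conditions can only lower the eigenvalues. On $[1,5]$ all eigenvalues are at least $2\min U>0.043$. The interval $[0,1]$ has tortoise length $X\leq\int_0^1dr/(0.024+0.09r^2)<24$. There the Rayleigh quotient is $\int\rho^2(\psi_x^2+2U\psi^2)dx/\int\rho^2\psi^2dx$, with $3.61\leq\rho^2\leq4.61$. By the min-max principle, its second eigenvalue is at least
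\[
2U_0+\frac{3.61}{4.61}\,\frac{\pi^2}{24^2}>0.026 .
\]
Hence $\lambda_1>0.026$.

Steps 2--5 verify both conditions in Eq.~\eqref{hyp}. By Eq.~\eqref{disc}, there is an even QNF with $\re\omega^2>0.0198$, $|\omega|^2<0.0211$ and $0<-\im\omega^2<1/6000$. It follows that $0.140<\re\omega<0.146$ and
\[
0<-\im\omega<\frac{1}{6000\times0.28}<6\times10^{-4}.
\]
This proves Corollary~\ref{cor}. \qed

\end{document}
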